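\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sinf}{S_\infty}
\newcommand{\SG}{\mathcal S_G}
\newcommand{\sub}{\subseteq}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Automorphism groups as retracts]{Automorphism groups of non-Archimedean groups as retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Polish group whose topological automorphisms permute some countable basis of open subgroups at the identity. Nies and Schlicht (arXiv:2512.12589) proved that exactly one Polish group topology on $\Aut(G)$ makes the action on $G$ continuous. They described it both as a quotient of a normaliser in $\Sinf$ and through stabilisers of cosets. We give a shorter proof of their full theorem. It consists of two applications of one observation: under a continuous action of a Polish group, a clopen set with countably many translates has an open stabiliser. The first application shows that $\Aut(G)$ is a continuous retract of the normaliser, and the second leads to uniqueness.
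\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{non-Archimedean} Polish groups are those in which every neighbourhood of the identity contains an open subgroup. Up to topological isomorphism they are the closed subgroups of $\Sinf$, the symmetric group on $\NN$ topologised by pointwise convergence. For such a group $G$, write $\Aut(G)$ for the group of automorphisms that are also homeomorphisms. By an \emph{invariant countable basis} we mean a countable set $\SG$ of open subgroups that is a neighbourhood basis of $1$ and is permuted by $\Aut(G)$. For example, a Roelcke precompact $G$ has only countably many open subgroups, and one can take all of them.

Our subject is the main theorem of Nies and Schlicht \cite[Th.\ 1.2 and 2.1]{NS}. Here is a short form; the complete statement is Theorem~\ref{th:full}.

\begin{theorem}[Nies and Schlicht]\label{th:short}
If $G$ has an invariant countable basis, then exactly one Polish group topology on $\Aut(G)$ makes the action on $G$ continuous. With this topology, $\Aut(G)$ is the normaliser modulo the centraliser of a suitable closed copy of $G$ in $\Sinf$.
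\end{theorem}

Some cases were known earlier. For locally compact $G$ one obtains the Braconnier topology, which Melnikov and Nies \cite{MN} described through the action on compact open cosets. Gheysens \cite[Cor.\ 3.16]{Gh} gave a Polish topology on $\Aut(G)$ for each locally Roelcke precompact Polish group $G$. The uniqueness argument of \cite{NS} was announced in \cite[Section 6]{LB}. Once existence is known, uniqueness can also be deduced from the closed graph theorem, in the form given by Rosendal and Suarez \cite[Cor.\ 8]{RS}.

The theorem has two parts, (A) existence and (B) uniqueness. For each we indicate what is taken from \cite{NS} and what is no longer needed.

\subsection*{(A) Why is $\Aut(G)$ Polish?}
Following Kechris, Nies and Tent \cite{KNT}, the proof in \cite{NS} lets $G$ act on the cosets of the groups in $\SG$. Let $N$ and $C$ be the normaliser and the centraliser of the resulting permutation group. Nies and Schlicht show that the conjugation map $\Gamma\colon N\to\Aut(G)$ splits algebraically. They then use the theorem that the quotient of a Polish group by a closed normal subgroup is Polish, and transport the topology of $N/C$ to $\Aut(G)$. A separate computation with cosets identifies the neighbourhoods of the identity. As a consequence of their construction they note that $\Aut(G)$ is isomorphic to a closed subgroup of $N$ \cite[Remark 2.5]{NS}.

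We keep their action and their splitting, but argue in the opposite order. From the start $\Aut(G)$ is a subgroup of $N$ with the subspace topology, so its neighbourhoods of the identity are the desired ones by definition. Lemma~\ref{lem:stab} shows that $\Gamma$ is continuous. Then $\Aut(G)$ is a retract of $N$, and a retract of a Hausdorff space is both a closed subspace and a quotient. This removes the theorem on quotients and the computation with cosets.

\subsection*{(B) Why is the topology unique?}
In \cite[Prop.\ 2.6]{NS} a competing topology is treated by a separate argument. The stabilisers of cosets are shown to be $G_\delta$, so that the identity map is Baire measurable, and the Banach--Pettis theorem on automatic continuity is applied. But these stabilisers are closed and of countable index, and hence open. This is Lemma~\ref{lem:stab} again, so measurability and automatic continuity are not needed.

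\medskip

Two textbook facts that are used in \cite{NS} remain. Section~\ref{s:facts} recalls how both follow directly from the Baire category theorem, so the discarded tools are not concealed in them.

\section{$\Aut(G)$ as a retract of the normaliser}\label{s:main}

\begin{theorem}[Full version of Theorem~\ref{th:short}]\label{th:full}
Let $G$ be a Polish group with an invariant countable basis $\SG$. There are a topological isomorphism $\Theta$ from $G$ onto a closed subgroup $\hat G$ of $\Sinf$, and a non-Archimedean Polish group topology $\tau$ on $\Aut(G)$, with the following properties.
\begin{enumerate}
\item[(i)] Let $N$ and $C$ be the normaliser and the centraliser of $\hat G$ in $\Sinf$. Conjugation induces an isomorphism of topological groups $N/C\cong(\Aut(G),\tau)$, and the action of $(\Aut(G),\tau)$ on $G$ is continuous.
\item[(ii)] As $A_1,\dots,A_n$ range over finite lists of cosets of groups in $\SG$, the subgroups
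\begin{equation}\label{eq:basis}\tag{$*$}
\{\phi\in\Aut(G)\colon \phi(A_1)=A_1,\ \dots,\ \phi(A_n)=A_n\}
\end{equation}
form a neighbourhood basis of the identity for $\tau$.
\item[(iii)] Every Polish group topology on $\Aut(G)$ for which the action on $G$ is continuous equals $\tau$.
\end{enumerate}
\end{theorem}

Here are the two facts mentioned above; see \cite[2.2.1 and 2.3.4]{Gao} or Section~\ref{s:facts}.

\begin{fact}\label{f:closed}
If a subgroup of a Polish group is Polish in the subspace topology, then it is closed.
\end{fact}

\begin{fact}\label{f:compare}
If $\tau\sub\sigma$ are Polish group topologies on the same group, then $\tau=\sigma$.
\end{fact}

Our lemma is an instance of the classical principle that a closed subgroup of countable index in a Polish group is open.

\begin{lemma}\label{lem:stab}
Let a Polish group $H$ act continuously on a space $Y$. If a clopen set $A\sub Y$ has only countably many translates, then its setwise stabiliser $H_A$ is open.
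\end{lemma}

\begin{proof}
Since $A$ is clopen, the subgroup
\[
H_A=\bigcap_{y\in Y}\{h\in H\colon hy\in A\leftrightarrow y\in A\}
\]
is closed. Its countably many left cosets cover $H$, so one of them has nonempty interior by the Baire category theorem. Hence $H_A$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:full}(i) and (ii)]
Let $X=\{aU\colon a\in G,\ U\in\SG\}$. This is a basis of clopen sets for $G$, and it is countable because $G$ is separable. It contains the right cosets as well, since $\SG$ is closed under conjugation. Identify $X$ with a subset of $\NN$, and extend permutations of $X$ by the identity on the rest of $\NN$.

Both left translations and automorphisms of $G$ permute $X$. The two actions are faithful because $X$ separates the points of $G$. The first gives an injective homomorphism $\Theta\colon G\to\Sinf$, where $\Theta(g)(A)=gA$. The stabiliser of $aU$ in $G$ is $aUa^{-1}$, so the stabilisers of the points of $X$ are exactly the members of $\SG$. Thus $\Theta$ is a topological embedding. Its range $\hat G$ is closed by Fact~\ref{f:closed}. The normaliser $N$ of $\hat G$ is therefore closed too, and so is Polish.

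Through the second action we regard $\Aut(G)$ as a subgroup of $\Sinf$. Let $\tau$ be the subspace topology. Then (ii) holds by definition.

The group $N$ acts continuously on $\hat G\cong G$ by conjugation. Let $\Gamma\colon N\to\Aut(G)$ be the corresponding homomorphism; its kernel is $C$. For $\phi\in\Aut(G)$, the equation $\phi(g\,\phi^{-1}(A))=\phi(g)A$ says that $\phi\,\Theta(g)\,\phi^{-1}=\Theta(\phi(g))$. Hence
\[
\Aut(G)\le N\qquad\text{and}\qquad \Gamma(\phi)=\phi\ \text{ for each }\phi\in\Aut(G).
\]
Apply Lemma~\ref{lem:stab} to this action of $N$ on $G$. The translates $\Gamma(\alpha)(A)$ of a set $A\in X$ all lie in $X$, so $\{\alpha\in N\colon\Gamma(\alpha)(A)=A\}$ is open. By (ii), $\Gamma$ is continuous.

It follows that $\Aut(G)=\{\alpha\in N\colon\Gamma(\alpha)=\alpha\}$ is closed in $\Sinf$, so $\tau$ is Polish and non-Archimedean. The continuous isomorphism $N/C\to\Aut(G)$ induced by $\Gamma$ has the continuous inverse $\phi\mapsto\phi C$. Finally, the action of $\Aut(G)$ on $G$ is a restriction of the action of $N$, and so is continuous.
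\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:full}(iii)]
Let $\sigma$ be such a topology. By Lemma~\ref{lem:stab} for the action of $(\Aut(G),\sigma)$ on $G$, the subgroups \eqref{eq:basis} are $\sigma$-open. So $\tau\sub\sigma$, and $\tau=\sigma$ by Fact~\ref{f:compare}.
\end{proof}

This completes the proof. We add two remarks on its scope.

\begin{remark}
Lemma~\ref{lem:stab} holds, with the same proof, for any topological group $H$ that is a Baire space. So $\tau$ is contained in every Baire group topology on $\Aut(G)$ that makes the action continuous, as in \cite[Prop.\ 2.6(a)]{NS}. Applying the lemma to the conjugation action of $G$ on itself shows that the natural map $G\to\Aut(G)$ is continuous.
\end{remark}

\begin{remark}
An invariant countable basis is necessary for (i). For a finite set $F\sub\NN$, let $\hat G_F$ be its pointwise stabiliser in $\hat G$. We have $\alpha\hat G_F\alpha^{-1}=\hat G_{\alpha(F)}$ for each $\alpha\in N$. So if $N$ induces every automorphism of $\hat G$, the groups $\hat G_F$ form an invariant countable basis.
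\end{remark}

\section{The two facts on Polish groups}\label{s:facts}

Nothing in this section is new. It is included because Fact~\ref{f:compare} is often derived from Pettis' lemma and the Baire property of analytic sets, neither of which is required.

\begin{proof}[Proof of Fact~\ref{f:closed}]
Let $L$ be the subgroup. A completely metrisable subspace of a metric space is $G_\delta$ \cite[Th.\ 3.11]{Ke}. So each coset of $L$ in its closure $\overline L$ is a dense $G_\delta$ subset of $\overline L$. Any two such sets meet by the Baire category theorem. Hence $L=\overline L$.
\end{proof}

For the second fact we use the argument for nearly open maps that goes back to Weston \cite{We}; see also Byczkowski and Pol \cite{BP}.

\begin{proof}[Proof of Fact~\ref{f:compare}]
The letters $P,Q$ denote $\sigma$-open sets. Let $P^*$ be the $\tau$-interior of the $\tau$-closure of $P$. The set $P\setminus P^*$ is $\tau$-nowhere dense, as it lies in the boundary of a $\tau$-closed set. By the Baire category theorem, some point $x$ avoids $P\setminus P^*$ for all $P$ in a countable basis of $\sigma$. Since the operation $*$ is monotone, $x\in P$ implies $x\in P^*$ for every $P$. Left translations preserve both topologies, so every point has this property. That is, $P\sub P^*$ for every $P$.

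Say that $P$ and $Q$ are \emph{linked} if $P^*\cap Q^*\neq\emptyset$. In this case the $\tau$-open set $Q^*$ meets the $\tau$-closure of $P$, and hence meets $P$.

\begin{claim}
Linked sets $P$ and $Q$ intersect.
\end{claim}

\noindent Fix a complete metric for $\sigma$. Every open ball $P'$ centred at a point of $P\cap Q^*$ is linked with $Q$, because $P'\sub (P')^*$. So we can replace $P$ by an arbitrarily small ball whose $\sigma$-closure lies in $P$, and then do the same for $Q$. Repeating this yields linked balls $P_n,Q_n$ with radii tending to $0$, whose $\sigma$-closures decrease to points $p\in P$ and $q\in Q$. Suppose $p\neq q$, and separate them by disjoint $\tau$-open sets. These are $\sigma$-open, so for large $n$ they contain $P_n$ and $Q_n$, respectively. Then $P_n$ misses $Q_n^*$, a contradiction. So $p=q$, which proves the claim.

\smallskip

If $y\in P^*$, then every $Q$ containing $y$ is linked with $P$, and so meets $P$. Thus the $\tau$-open set $P^*$ lies between $P$ and the $\sigma$-closure of $P$. Since $\sigma$ is regular, each $\sigma$-neighbourhood of a point is a $\tau$-neighbourhood of that point.
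\end{proof}

\begin{remark}
The proofs of Lemma~\ref{lem:stab} and Fact~\ref{f:compare} use the continuity of the group operations only through left translations. So Theorem~\ref{th:full}(iii) holds more generally for Polish topologies on $\Aut(G)$ that are invariant under left translations.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} T.~Byczkowski and R.~Pol, \emph{On the closed graph and open mapping theorems}, Bull. Acad. Polon. Sci. \textbf{24} (1976), 723--726.

\bibitem{Gao} S.~Gao, \emph{Invariant descriptive set theory}, CRC Press, Boca Raton, 2009.

\bibitem{Gh} M.~Gheysens, \emph{Uniformly locally bounded spaces and the group of automorphisms of a topological group}, arXiv:2001.00548.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{KNT} A.~S.~Kechris, A.~Nies and K.~Tent, \emph{The complexity of topological group isomorphism}, J. Symb. Log. \textbf{83} (2018), 1190--1203.

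\bibitem{MN} A.~Melnikov and A.~Nies, \emph{Computably totally disconnected locally compact groups}, arXiv:2204.09878.

\bibitem{LB} A.~Nies (editor), \emph{Logic Blog 2023--24}, arXiv:2503.12673.

\bibitem{NS} A.~Nies and P.~Schlicht, \emph{Automorphism groups of non-Archimedean groups}, arXiv:2512.12589.

\bibitem{RS} C.~Rosendal and L.~C.~Suarez, \emph{Aspects of automatic continuity}, arXiv:2406.12143.

\bibitem{We} J.~D.~Weston, \emph{On the comparison of topologies}, J. London Math. Soc. \textbf{32} (1957), 342--354.

\end{thebibliography}

\end{document}
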